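# The minimax regret of heavy-tailed linear bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax regret of $d$-dimensional stochastic linear bandits whose rewards have a bounded moment of order $1+\epsilon$, where $0<\epsilon\le1$. It is
$$d^{\max\left\{\frac{2\epsilon}{1+\epsilon},\ \frac{1+2\epsilon}{2(1+\epsilon)}\right\}}\;T^{\frac1{1+\epsilon}}.$$
The rate conjectured by Tajdini, Scarlett and Jamieson is therefore correct for $\epsilon\ge1/2$ and false for $\epsilon<1/2$. The upper bound comes from a new way of removing truncation bias. We also determine the rate when the noise law may depend on the past. That rate is strictly larger for every $\epsilon<1$.

## 1. Introduction

Fix $p=1+\epsilon\in(1,2]$ and let $q=p/(p-1)\ge2$. A learner knows $p$ and a compact set of arms $\mathcal A\subset\mathbb R^d$. Each arm $a$ has a fixed, unknown reward law with mean $\langle a,\theta\rangle\in[-1,1]$ and central $p$-th absolute moment at most $1$. Each pull returns an independent sample. The regret after $T$ pulls $a_1,\dots,a_T$ is $\mathbb E\sum_t\max_a\langle a-a_t,\theta\rangle$. Let $\mathrm{Reg}^*(d,T)$ be the supremum over $\mathcal A$ of the minimax regret. Throughout, $c$ and $C$ are positive constants that depend only on $p$.

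### Previous results

Heavy-tailed bandits were introduced by Bubeck, Cesa-Bianchi and Lugosi [1], and the linear problem by Medina and Yang [2]. Shao, Yu, King and Lyu [3] proved regret $\tilde O(dT^{1/p})$. The best previous bounds are due to Tajdini, Scarlett and Jamieson [4]:
$$c\,d^{2/q}\,T^{1/p}\ \le\ \mathrm{Reg}^*(d,T)\ \le\ \tilde O\big(d^{1/2+1/q}\,T^{1/p}\big).\tag{1}$$
The lower bound holds for $d\ge2$ and $T\ge4^qd^2$ [4, Theorem 1]. They conjectured that it is the true rate.

For $K$ arms they proved $\tilde O(\sqrt d\,(\log K)^{1/q}T^{1/p})$ and $\tilde\Omega((d\log K)^{1/q}T^{1/p})$. Zhao, Ito and Li [5] obtained the same upper bound for adversarial losses. The related problem of passive regression in the covariance norm was recently settled in [6].

### New results

Put
$$\alpha=\max\Big\{\frac2q,\ \frac12+\frac1{2q}\Big\},\qquad\text{so that}\qquad d^{q\alpha}=\max\{d^2,\ d^{(q+1)/2}\}.$$

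**Theorem 1.** For all $d,T\ge2$,
$$\mathrm{Reg}^*(d,T)\le C\,d^{\alpha}\,T^{1/p}\log^C(dT).$$
For $d\ge C$ and $T\ge4^qd^{1+q/2}$,
$$\mathrm{Reg}^*(d,T)\ge c\,d^{\alpha}\,T^{1/p}/\sqrt{\log d}.$$

The upper bound improves (1) by a power of $d$ for every $p<2$. The lower bound does so for every $p<3/2$.

| Exponent of $d$ | $p=5/3$ | $p=3/2$ | $p=4/3$ | $p=10/9$ |
|---|---|---|---|---|
| Lower bound of [4] | 4/5 | 2/3 | 1/2 | 1/5 |
| **True value** | **4/5** | **2/3** | **5/8** | **11/20** |
| Upper bound of [4] | 9/10 | 5/6 | 3/4 | 3/5 |

The next theorem matches the finite-arm upper bound of [4], up to logarithmic factors.

**Theorem 2.** Let $d\ge C$, $d^C\le K\le e^{\sqrt d}$ and $T\ge d^{1+q/2}$. There are $K$ arms in the unit ball on which every policy has regret at least $c\sqrt{d/\log d}\,(\log K)^{1/q}T^{1/p}$ for some instance with $|\theta|\le1$.

Some papers, such as [3], impose the mean and moment conditions only conditionally on the past. This changes the answer.

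**Theorem 3.** If the reward laws may depend on the past, then for $d\ge C$ and $T\ge d^{1+q/2}$ the minimax regret is $d^{1/2+1/q}T^{1/p}$, up to a factor $C\log^C(dT)$.

The upper bound in Theorem 1 follows from an estimation result.

**Theorem 4.** There is $C_0=C_0(p)$ with the following property. Let $\Delta\in(0,1]$, $\Lambda\ge C_0\log(2d/\Delta)$ and $|\mathcal A|\le e^{d\Lambda}$. With at most $\Lambda^Cd^{q\alpha}\Delta^{-q}$ adaptive pulls, one can estimate all the means to within $\Delta$ with probability at least $1-e^{-\Lambda}$.

These results are information-theoretic. The algorithm is not computationally efficient, and we have not optimized logarithmic factors.

### The idea

Shen, Jiao, Lin and Huang [7] study heavy-tailed deep regression. They truncate the response at height $B$, pay a bias $B^{1-p}$, and apply Bernstein's inequality over a net. We use the same truncation and Bernstein step for a single arm in Lemma 5, though none of their theorems, and we choose a separate truncation height for each entropy scale of $\mathcal A$.

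Linear extrapolation can amplify a bias $\delta$ per arm to $\sqrt d\,\delta$. This appears to force $\delta\approx\Delta/\sqrt d$, which gives the upper bound in (1).

With fixed reward laws, however, the truncation bias is a fixed bounded function $e$ of the arm. The bias of a linear estimator under a sampling design $P$ is a gradient of the map $P\mapsto\mathbb E_Pe$, and a bounded map has nearly stationary points. We find one by stochastic gradient ascent, using an already debiased estimator to subtract the linear part of the reward. Each such ascent doubles the tolerable $\delta$.

The ascent uses up the entropy of the design, and entropy $L$ lets us reach $\delta\approx\Delta L/d$. This is a gain only when $L>\sqrt d$. Accordingly, the lower bound uses $e^{\sqrt d}$ random arms and hides their small inner products in the tails of the rewards.

### Conventions for Sections 2–6

Constants do not depend on $C_0$. We choose $C_0$ last, so that $\Lambda$ exceeds any constant needed and each fixed polynomial in $d,1/\Delta,\Lambda$ that occurs is at most $e^{\Lambda/2}$. We write $P[u]=\sum_xP(x)u(x)$, and $\Pi_V$ for the orthogonal projection onto $V$. Set
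$$\beta=\frac{\Delta}{\sqrt d\,\Lambda^7}.$$

## 2. Truncation

**Lemma 5.** For each $\delta\in[\beta,1]$ there is a procedure, called a *probe at level $\delta$*, with the following properties. It draws an amplitude $A>0$ from a known law. Then, given an arm $a$, it pulls $a$ repeatedly and returns $Z\in[-1,1]$. We have
$$A\le4/\delta,\qquad\mathbb EA^2\le4\Lambda,\qquad\mathbb E[AZ]=\langle a,\theta\rangle+e_\delta(a),\qquad|e_\delta(a)|\le\delta.$$
The expected number of pulls is at most $C\Lambda^2\delta^{2-q}$.

The unknown function $e_\delta$ is the same at every call. This is where we use that the reward laws are fixed.

*Proof.* Each reward satisfies $\mathbb E|Y|^p\le4$. Truncating it to $[-B,B]$ changes its mean by at most $4B^{1-p}$ and leaves second moment at most $4B^{2-p}$.

For $i\ge1$ take $B^{p-1}=2^{i+3}$. Let $O_i$ be the average of $\lceil C\Lambda2^{iq}\rceil$ truncated rewards, clipped to $[-1,1]$, and let $O_0=0$. By Bernstein's inequality, $|O_i-\langle a,\theta\rangle|\le2^{-i}$ except with probability $e^{-\Lambda}$.

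Let $X_i$ be $O_i-O_{i-1}$ clipped to $[-3\cdot2^{-i},3\cdot2^{-i}]$, and let $i_0=\lceil\log_2(2/\delta)\rceil\le\Lambda$. Then
$$\Big|\sum_{i=1}^{i_0}\mathbb EX_i-\langle a,\theta\rangle\Big|\le2^{-i_0}+6i_0e^{-\Lambda}\le\delta.$$
As in randomized multilevel Monte Carlo [8], draw $i\in\{1,\dots,i_0\}$ with probability $w_i\propto4^{-i}$, so that $3\cdot4^{-i}\le w_i\le4\cdot4^{-i}$. Return $A=3\cdot2^{-i}/w_i\le2^i$ and $Z=2^iX_i/3$. The stated bounds follow by summing over $i$. ∎

## 3. A design whose covariance is stable

Choose a basis of $\operatorname{span}\mathcal A$ consisting of arms and having maximal volume. Use it as a coordinate system, padding with zero coordinates. We may then assume that $\theta$ and all arms lie in $[-1,1]^d$. Put $S_0=(\beta^2/d)I$, so that $\theta^\top S_0\theta\le\beta^2$.

Fix $L\in[4,d\Lambda]$ and set
$$m=\lceil d\Lambda\rceil,\qquad r=\sqrt{8m},\qquad\lambda=\frac{4\Lambda^2m}{L},\qquad\tau=\frac1{\lambda\Lambda^4}.$$

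A *design* is a probability $P$ on pairs $x=(v,a)\in\{1,\dots,m\}\times\mathcal A$ that gives mass $1/m$ to each *group* $v$. Each group has a scale $\omega_v\in[0,1]$, and the feature of $x$ is $\phi(x)=\omega_va$. To probe $x$, we probe $a$ and multiply $Z$ by $\omega_v$. Lemma 5 then holds with $\phi(x)$ in place of $a$ and with $e_\delta(x)=\omega_ve_\delta(a)$.

Let $\mu_P(x)$ be the mean of $\phi$ under $P$ within the group of $x$. Define
$$\Sigma(P)=P\big[(\phi-\mu_P)(\phi-\mu_P)^\top\big].$$

**Lemma 6.** There are scales $\omega_v$ and a design $P^\star$ such that, with $S=S_0+\Sigma(P^\star)$, the following hold.

(a) In the norm $|S^{-1/2}\cdot|$, the set $\mathcal A$ has an $r$-net $\mathcal N_L\subset\mathcal A$ of size at most $e^L$.

(b) For every design $P\ll P^\star$, the matrix $S^{-1/2}(S_0+\Sigma(P))S^{-1/2}$ has at most $4\lambda\,\mathrm{KL}(P\|P^\star)$ eigenvalues below $1/4$.

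*Proof.* Start with $S=S_0$ and add groups one at a time. Suppose some $F\subset\mathcal A$ with $|F|\ge e^L$ is $r$-separated in the current norm. We construct the next group in coordinates where the current $S$ is $I$.

*Choice of the group.* Let $\Phi(X)=\operatorname{tr}[X(\Lambda-\log X)]$. Every covariance matrix $X$ of a law on $F$ has $\operatorname{tr}X\le d^2/\beta^2\le e^{\Lambda/2}$. Hence $0\le\log(1+\Phi(X))\le\Lambda$. Let $\pi$ minimize
$$\log\big(1+\Phi(\operatorname{Cov}\pi)\big)-\frac{2\Lambda}L\operatorname{Ent}(\pi)$$
over laws on $F$, where $\operatorname{Ent}$ is Shannon entropy. Put $X=\operatorname{Cov}\pi$.

Comparison with the uniform law gives $\operatorname{Ent}(\pi)\ge\log|F|-L/2\ge\frac12\log|F|$. Also $\operatorname{Ent}(\pi)\le\log2+(1-\max\pi)\log|F|$, so $\max\pi\le3/4$. For independent $a,a'\sim\pi$ it follows that
$$\operatorname{tr}X=\tfrac12\mathbb E|a-a'|^2\ge r^2/8=m\ge d.$$
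Jensen's inequality now gives $\Phi(X)\le\Lambda\operatorname{tr}X$.

*Stability of the group.* Since $e^s\ge1+s$, the law $\pi$ also minimizes $\Phi(\operatorname{Cov}\pi)-\lambda_1\operatorname{Ent}(\pi)$, where
$$\lambda_1=\frac{2\Lambda}L(1+\Phi(X))\le\frac{4\Lambda^2}L\operatorname{tr}X.$$
Let $\pi'\ll\pi$ have covariance $X'$, and let $z$ be the difference of the two means. We work on the range of $X$, which contains $z$ and the range of $X'$.

The measure $\pi+s(\pi'-\pi)$ is a probability for small $s$ of either sign. Its covariance is $(1-s)X+sX'+s(1-s)zz^\top$. So the derivative of the objective at $s=0$ vanishes. Subtracting that derivative from the optimality inequality between $\pi'$ and $\pi$ gives
$$\begin{aligned}\lambda_1\mathrm{KL}(\pi'\|\pi)&\ge\Phi(X)-\Phi(X')+\operatorname{tr}\big[(\Lambda-1-\log X)(X'-X+zz^\top)\big]\\&\ge\operatorname{tr}[X'\log X'-X'\log X-X'+X]\\&\ge\operatorname{tr}\big[(X^{1/2}-X'^{1/2})^2\big].\end{aligned}$$
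For the last step, expand in the two eigenbases and use $y\log(y/x)-y+x\ge(\sqrt x-\sqrt y)^2$.

Put $E=(X^{1/2}-X'^{1/2})^2$. The triangle inequality gives $X\preceq2X'+2E$. Thus
$$X'\succeq X/2-E,\qquad E\succeq0,\qquad\operatorname{tr}E\le\lambda_1\mathrm{KL}(\pi'\|\pi).\tag2$$
Give the new group the law $\pi$ and the scale $\omega_v=(m/\operatorname{tr}X)^{1/2}$. Then $\omega_v\le1$ and $\omega_v^2\lambda_1\le\lambda$.

*Termination.* The new group adds $X/\operatorname{tr}X$ to $S=I$, so $\det S$ at least doubles. After at most $m$ additions, $\det S/\det S_0\le(1+d^2/\beta^2)^d<2^m$. The construction therefore stops before $m$ groups are used. Fill the remaining groups with point masses. A maximal $r$-separated set gives (a).

For (b), multiply (2) by $\omega_v^2/m$ and sum over the groups in common coordinates. Since $S$ only increased during the construction,
$$S_0+\Sigma(P)\succeq S/2-E',\qquad E'\succeq0,\qquad\operatorname{tr}(S^{-1}E')\le\lambda\,\mathrm{KL}(P\|P^\star).$$
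Each eigenvalue below $1/4$ contributes at least $1/4$ to this trace. ∎

Until the end of Section 5 we use coordinates in which the final $S$ is $I$. Then $0\prec S_0\preceq I$ and $|S_0\theta|\le\beta$. Write $\mathcal K(P)=\mathrm{KL}(P\|P^\star)$.

In each group of $P^\star$, delete the atoms of conditional mass below $\tau/(2|\mathcal A|)$ and renormalize. The resulting design $P^0$ has $\mathcal K(P^0)\le\tau$. All designs below have the same support as $P^0$. On that support $\log(1/P^\star)\le2d\Lambda$. Since $y\log^2y\le1$ on $[0,1]$, every such design satisfies
$$\|\log(P/P^\star)\|_{L^2(P)}\le3d\Lambda.\tag3$$

## 4. Moving a design at small cost in entropy

### The linear estimator of a design

Fix a subspace $U$ of dimension $n\ge1$, and regard $\Pi_U$ as a map $\mathbb R^d\to U$. For a design $P$ put
$$\tilde\Sigma=S_0+\Sigma(P),\qquad\Gamma=(I_U+\Pi_U\tilde\Sigma^{-2}\Pi_U^\top)^{-1},\qquad D=\Gamma\Pi_U\tilde\Sigma^{-1}.$$
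Then $DD^\top=\Gamma-\Gamma^2$ and $D\Sigma=\Gamma\Pi_U-DS_0$. Hence
$$\|D\|\le\tfrac12,\qquad\|D\Sigma\|\le\tfrac32,\qquad D\Sigma D^\top\preceq I_U.\tag4$$

We use a variant of Eldan's stochastic localization [9]. Let $W$ be a Brownian motion in $U$. Starting from $P$, solve for $0\le t\le1$
$$dP_t(x)=\sqrt\tau\,P_t(x)\,\langle f_t(x),dW_t\rangle,\qquad f_t=D_t(\phi-\mu_{P_t}),\tag5$$
where a subscript $t$ on a matrix means evaluation at $P_t$.

The coefficients are smooth and bounded on the set of designs. Each $P_t(x)$ is a stochastic exponential, and $f_t$ is centered in each group. So the solution exists, is a martingale, and remains a design with the same support. Simulating it requires no pulls.

Define
$$s_P(x)=\frac1{P(x)}\int_0^1\mathbb E[P_t(x)f_t(x)]\,dt,\qquad\bar\Gamma=\int_0^1\mathbb E\,\Gamma_t\,dt.$$
Let $H_P\subset U$ be spanned by the eigenvectors of $\bar\Gamma$ with eigenvalue at least $1/34$. Set
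$$G_P=\bar\Gamma^{-1}\Pi_{H_P},\qquad\psi_P=G_Ps_P.$$
The operator $G_P$ is symmetric and has norm at most $34$. By Jensen's inequality and (4), $P[s_Ps_P^\top]\preceq\int_0^1\mathbb E[D_t\Sigma_tD_t^\top]\,dt\preceq I_U$. Therefore
$$P[\psi_P\psi_P^\top]\preceq34^2I_U.\tag6$$

To estimate $\theta$, draw $x\sim P$, probe it at level $\delta$, and form $AZ\psi_P(x)$. Since $P[s_P\phi^\top]=\int_0^1\mathbb E[D_t\Sigma_t]\,dt$, the mean of this vector is
$$\vartheta(P,\delta)=\Pi_{H_P}\theta+P[e_\delta\psi_P]+\zeta_P,\qquad|\zeta_P|\le17\beta.\tag7$$
Here $\zeta_P$ comes from the term $D_tS_0\theta$.

The subspace $H_P$ is large when $\mathcal K(P)$ is small:
$$n-\dim H_P\le8\lambda\,(\mathcal K(P)+\tau n).\tag8$$
To see this, note first that Itô's formula and (4) give $\mathbb E\mathcal K(P_t)\le\mathcal K(P)+\tau n$. If $\tilde\Sigma_t$ has $k$ eigenvalues below $1/4$, then by the min–max principle $\Gamma_t$ has at most $k$ eigenvalues below $1/17$. By convexity and Lemma 6(b),
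$$\operatorname{tr}(\tfrac1{17}I_U-\bar\Gamma)_+\le\tfrac4{17}\lambda(\mathcal K(P)+\tau n).$$
Each eigenvalue of $\bar\Gamma$ below $1/34$ contributes at least $1/34$ to the left side, which proves (8).

### The step lemma

The next lemma moves a design by order $\tau$ in expectation, at an entropy cost of only $n\tau^2$.

**Lemma 7.** There is a number $\kappa\in[c/\Lambda,1]$, depending only on $\Lambda$, with the following property. Let $P,Q$ be designs and let $R$ be an operator on $U$ with $\|R\|\le1$. Suppose we observe $x\sim Q$ and $Z\in[-1,1]$, with unknown joint law. Then we can produce a random design $P^+$ such that
$$\mathbb E\,\mathrm{KL}(P^+\|P)\le n\tau^2\|R\|^2\tag9$$
and, for every function $u$,
$$\Big|\,\mathbb EP^+[u]-P[u]-\kappa\tau\big\langle P[us_P],\,R\,\mathbb E[Zs_Q(x)]\big\rangle\Big|\le e^{-\Lambda}\|u\|_{L^2(P)}.\tag{10}$$

*Proof.* **A coupling.** Fix $\rho\in[-\frac12,\frac12]$ and $h\in[0,2]$. Take Brownian motions $W,W'$ in $U$ with constant cross-covariance, $\mathbb E[W_tW_t'^\top]=\rho Rt$. Run (5) from $P$ with $W$ during the time interval $[1,2]$. Run it from $Q$ with $W'$ during $[h,h+1]$. Outside these intervals set $D_t$ and $f_t$ to zero. Primes refer to the second process. Then
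$$J(y,x)=\mathbb E[P_3(y)Q_3(x)]$$
couples $P$ and $Q$, and each conditional law $J(\cdot\mid x)$ is a design.

**Its mutual information.** Let $B_t(y,x)=\rho\tau\int_0^t\langle f_s(y),Rf'_s(x)\rangle\,ds$. By Itô's formula, $P_t(y)Q_t(x)e^{-B_t(y,x)}$ is a bounded martingale. Apply Jensen's inequality under the probability with density $P_3(y)Q_3(x)/J(y,x)$. This gives
$$J(y,x)\log\frac{J(y,x)}{P(y)Q(x)}\le\mathbb E[P_3(y)Q_3(x)B_3(y,x)].$$
Summing over $y$ and $x$,
$$\mathrm{KL}(J\|P\otimes Q)\le\rho\tau\int_1^2\mathbb E\big\langle P_3[f_t],\,R\,Q_3[f'_t]\big\rangle\,dt.$$
Group masses are constant, so
$$P_3[f_t]=D_t\big(P_3[\phi]-P_t[\phi]\big)=\sqrt\tau\,D_t\int_t^3\Sigma_sD_s^\top\,dW_s,$$
and likewise for $Q$. By the Itô isometry, the last integrand equals
$$\rho\tau\int_t^2\mathbb E\operatorname{tr}\big(D_s\Sigma_sD_t^\top R\,D'_t\Sigma'_sD_s'^\top R^\top\big)\,ds.$$
The operator in the trace acts on $U$. By (4) its norm is at most $\|R\|^2$. Hence
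$$\mathrm{KL}(J\|P\otimes Q)\le n\tau^2\|R\|^2.\tag{11}$$

**Its linear term.** Let $z(x)=\mathbb E[Z\mid x]$ and define
$$F(\rho)=\sum_{y,x}J(y,x)u(y)z(x)=\mathbb E\big[P_3[u]\,Q_3[z]\big].$$
Expand $P_3[u]$ in Wiener chaos. By Mehler's formula and the orthogonality of the chaoses,
$$F(\rho)=\sum_{j\ge0}F_j\rho^j,\qquad\sum_j|F_j|\le\|P_3[u]\|_2\,\|Q_3[z]\|_2\le\|u\|_{L^2(P)}.$$
The first-chaos part of $P_3[u]$ is $\sqrt\tau\int\langle\mathbb EP_t[uf_t],dW_t\rangle$, and likewise for $Q_3[z]$. So
$$F_1=\tau\int_1^2\big\langle\mathbb EP_t[uf_t],\,R\,\mathbb EQ_t[zf'_t]\big\rangle\,dt.$$
Now let $h$ be uniform on $[0,2]$. For each $t\in[1,2]$, the elapsed time $t-h$ has density $1/2$ throughout $[0,1]$. Therefore
$$\mathbb E_hF_1=\frac\tau2\big\langle P[us_P],\,R\,Q[zs_Q]\big\rangle.\tag{12}$$

**Isolating the linear term.** We use Pisier's device from the theory of $K$-convexity [10]. Let $k=\lceil2\Lambda\rceil$. Bernstein's inequality for polynomials gives $|g'(0)|\le2k\max_{[-1/2,1/2]}|g|$ when $\deg g\le k$. By the Hahn–Banach theorem there is a signed measure $\varsigma$ on $[-\frac12,\frac12]$ with
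$$2\le\|\varsigma\|\le2k,\qquad\int\rho^j\,d\varsigma=\mathbf 1\{j=1\}\quad(0\le j\le k).$$

Draw $h$ uniformly and $\rho\sim|\varsigma|/\|\varsigma\|$. Let $\sigma$ be the sign of $\varsigma$ at $\rho$. With probability $(1+\sigma Z)/2$ set $P^+=J(\cdot\mid x)$, and otherwise set $P^+=P$.

Then (9) follows from (11). Since $J(\cdot\mid x)$ averages to $P$ under $Q$,
$$\mathbb EP^+[u]-P[u]=\frac1{2\|\varsigma\|}\,\mathbb E_h\int(F(\rho)-F(0))\,d\varsigma(\rho).$$
The terms with $2\le j\le k$ vanish. Those with $j>k$ contribute at most $2^{-k}\|u\|_{L^2(P)}$. So (12) gives (10) with $\kappa=1/(4\|\varsigma\|)$. ∎

## 5. Removing the truncation bias

A *scheme at level $\delta$* is a pair $(Q,V)$, where $Q$ is a design and $V$ is a subspace of $H_Q$. Its *bias* is $|\Pi_VQ[e_\delta\psi_Q]|$.

**Lemma 8.** Let $\beta\le\delta\le1/2$, and let $(Q,V)$ be a scheme at level $\delta$ with bias $b$. With at most $C\Lambda^3\delta^2/(\tau\beta^4)$ probes at levels $\delta$ and $2\delta$, we can produce a random scheme $(P,V')$ at level $2\delta$, with bias $b'$, such that
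$$\mathbb Eb'\le b+35\beta,\qquad V'\subset V,\qquad\mathbb E\dim V'\ge\dim V-1-Cn/\Lambda^4.$$

*Proof.* Set
$$\eta=\frac{\beta^2}{\delta\Lambda^2},\qquad N=\Big\lceil\frac{24\delta}{\kappa\tau\eta\beta^2}\Big\rceil.$$
Start from $P^0$ and take $N$ steps. At step $k=0,\dots,N-1$, with current design $P=P^k$, let $\Pi$ project onto
$$V_k=V\cap H_P\cap\big(P[\log(P/P^\star)\,\psi_P]\big)^\perp.$$
Do one of the following, each with probability $1/2$:

- Probe $x\sim P$ at level $2\delta$. Apply Lemma 7 to the pair $(P,P)$ with $R=\eta A\,G_P\Pi G_P$.
- Probe $x\sim Q$ at level $\delta$. Apply Lemma 7 to the pair $(P,Q)$ with $R=-\eta A\,G_P\Pi G_Q$.

Call the result $P^{k+1}$. The lemma is applied conditionally on $A$, which is independent of $x$. Its hypothesis holds because $\|R\|\le34^2\cdot4\eta/\delta\le1$. At the end, output $(P^k,V_k)$ for a uniformly random $k<N$.

By (10), the conditional expected change of $P[u]$ in one step is
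$$\frac{\kappa\tau\eta}2\Big\langle\Pi\,P[u\psi_P],\ \vartheta(P,2\delta)-\vartheta(Q,\delta)\Big\rangle,\tag{13}$$
up to an error of $e^{-\Lambda}\|u\|_{L^2(P)}$.

*Dimension.* Take $u=\log(P/P^\star)$. Then (13) vanishes by the definition of $V_k$. Also
$$\mathcal K(P^+)-\mathcal K(P)=\mathrm{KL}(P^+\|P)+P^+[u]-P[u].$$
We have $\mathbb E\|R\|^2\le C\eta^2\Lambda$ and $N\tau\eta^2\Lambda\le C$. With (3) and (9), this gives
$$\mathbb E\mathcal K(P^k)\le\tau+N\big(Cn\tau^2\eta^2\Lambda+3d\Lambda e^{-\Lambda}\big)\le Cn\tau.$$
Now (8) and $\lambda\tau=\Lambda^{-4}$ give the bound on the dimension.

*Bias.* Take $u=e_{2\delta}$ and let $b_k=\Pi\,P[e_{2\delta}\psi_P]$. Since $V_k\subset H_P\cap H_Q$, the terms containing $\theta$ in (7) cancel:
$$\Pi\big(\vartheta(P,2\delta)-\vartheta(Q,\delta)\big)=b_k+w_k,\qquad|w_k|\le\bar b:=b+34\beta.$$
The inner product in (13) is therefore at least $(|b_k|^2-\bar b^2)/2$. But $P[e_{2\delta}]$ always lies in $[-2\delta,2\delta]$. Summing over the steps,
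$$\frac{\kappa\tau\eta}4\sum_{k<N}\big(\mathbb E|b_k|^2-\bar b^2\big)\le4\delta+2\delta Ne^{-\Lambda}\le6\delta.$$
Hence $\mathbb Eb'^2\le\bar b^2+\beta^2$, and so $\mathbb Eb'\le b+35\beta$. ∎

**Lemma 9.** Given at most $e^{2L}$ vectors $w$ with $|S^{-1/2}w|\le r$, we can estimate every $\langle w,\theta\rangle$ to within $\Delta/\Lambda$. The failure probability is at most $C/\Lambda^2$, and the expected number of pulls is at most $\Lambda^Cd^{q\alpha}\Delta^{-q}$.

*Proof.* Recall that $S=I$. We proceed in rounds, starting with $U=\mathbb R^d$. A round finds $V\subset U$ with $\dim V\ge n/2$, where $n=\dim U$, and estimates every $\langle\Pi_Vw,\theta\rangle$ to within $2r\Lambda^4\beta$. It then replaces $U$ by the orthogonal complement of $V$ in $U$. There are at most $\Lambda$ rounds, so the total error is at most $2r\Lambda^5\beta\le\Delta/\Lambda$.

Each round begins with the scheme $(P^0,H_{P^0})$ at level $\beta$. By (6) its bias is at most $34\beta$. By (8) its codimension in $U$ is at most $16n/\Lambda^4$.

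*Case $n<\Lambda^4$.* Keep this scheme. Estimate each coordinate of $\Pi_V\vartheta(P^0,\beta)$ in an orthonormal basis of $V$ to within $\beta$, by median of means. With $\Lambda^C\beta^{-2}$ probes, this fails with probability at most $e^{-\Lambda}$. By (7), the error for each $w$ is at most $r\beta(\sqrt n+51)$. The expected cost is at most $\Lambda^C\beta^{-q}\le\Lambda^Cd^{q/2}\Delta^{-q}$ pulls.

*Case $n\ge\Lambda^4$.* Apply Lemma 8 repeatedly, as long as the level is below $\tau\Delta$. This takes at most $\Lambda$ applications. It ends with a scheme $(P,V)$ at a level $\delta_*\in[\max(\beta,\tau\Delta),\Delta]$.

The expected bias is at most $C\Lambda\beta$, and the expected codimension is at most $Cn/\Lambda^3$. By Markov's inequality, except with probability $C/\Lambda^3$, the bias is at most $\Lambda^4\beta$ and $\dim V\ge n/2$. Abort if the dimension condition fails.

Now use fresh probes at level $\delta_*$ with $x\sim P$. By (6), the variable $AZ\langle\Pi_Vw,\psi_P(x)\rangle$ has second moment at most $C\Lambda r^2$. Apply median of means with $C(L+\Lambda)$ blocks of size $C\Lambda/\beta^2$. Except with probability $e^{-\Lambda}$, this estimates the mean to within $r\beta$ for all $w$ simultaneously. By (7), the total error is at most $r\beta(\Lambda^4+18)$.

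It remains to count pulls in this case. An application of Lemma 8 at level $\delta<\tau\Delta$ has expected cost at most
$$\Lambda^C\,\frac{d^2\delta^2}{\tau\Delta^4}\,\delta^{2-q}\le\Lambda^C\,\frac{d^2\delta^{3-q}}{\Delta^3}.$$
Since $L\le\Lambda^C\tau d\le\Lambda^Cd\delta_*/\Delta$, the final estimation has expected cost at most
$$\Lambda^C\,\frac{Ld}{\Delta^2}\,\delta_*^{2-q}\le\Lambda^C\,\frac{d^2\delta_*^{3-q}}{\Delta^3}.$$
All levels lie in $[\beta,\Delta]$. If $q\le3$, the function $d^2\delta^{3-q}\Delta^{-3}$ is largest at $\delta=\Delta$, where it equals $d^2\Delta^{-q}$. If $q>3$, it is largest at $\delta=\beta$, where it is at most $\Lambda^Cd^{(q+1)/2}\Delta^{-q}$. ∎

## 6. Proofs of the upper bounds

**Proof of Theorem 4.** Apply Lemma 6 with $L=2^k$ for $2\le k\le k_0=\lfloor\log_2(d\Lambda)\rfloor$. Each scale has its own norm and its own net.

For an arm $a$, put $a_{k_0+1}=a$. For $k=k_0,\dots,2$, let $a_k$ be a nearest point to $a_{k+1}$ in $\mathcal N_{2^k}$, in the norm of that scale and with a fixed rule for ties. As $a$ varies, $a_{k+1}-a_k$ takes at most $e^{2^{k+1}}$ values. So Lemma 9 applies to these differences. The last point $a_2$ takes at most $e^4$ values, and we estimate their means directly to within $\Delta/\Lambda$ with the truncated averages of Section 2.

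Summing along the chain estimates every mean to within $\Delta$, except with probability $C/\Lambda$. Abort if the number of pulls exceeds ten times the bound on its expectation. The success probability is still at least $3/4$. For each arm, take the median of $C\Lambda$ independent runs. ∎

**Proof of the upper bound in Theorem 1.** Replace $\mathcal A$ by a $1/T$-net of itself in the norm whose unit ball is $\operatorname{conv}(\pm\mathcal A)$. The net has at most $(3T)^d$ points, and this adds at most $1$ to the regret. Take $\Lambda=C_0\log(2dT)$.

We use phased elimination. In phase $l=1,\dots,\lfloor\log_2T\rfloor$, apply Theorem 4 to the surviving arms with $\Delta_l=2^{-l}$. Discard the arms whose estimate is more than $2\Delta_l$ below the largest. After the last phase, play any survivor. Stop when $T$ pulls have been made.

Failed phases contribute $O(1)$ to the expected regret. If no phase fails, the best arm survives, and every arm played in phase $l$ has gap at most $8\Delta_l$. Splitting the phases at any $\Delta>0$ bounds the regret by
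$$C\big(1+T\Delta+\Lambda^Cd^{q\alpha}\Delta^{1-q}\big).$$
Take $\Delta=d^\alpha T^{-1/q}$. ∎

**Proof of the upper bound in Theorem 3.** This is the argument of [4], with a martingale inequality. By the Kiefer–Wolfowitz theorem, there is a law on the surviving arms whose second moment matrix $\Sigma$ satisfies $a^\top\Sigma^{-1}a\le d$ for all of them. The inverse is taken on their span.

Sample arms $x_t$ from this law. Conditionally on the past, $a^\top\Sigma^{-1}x_tY_t$ has mean $\langle a,\theta\rangle$ and $p$-th absolute moment at most $4d^{p/2}$. Truncate $N$ such terms at $\sqrt d\,(N/\ell)^{1/p}$. By Freedman's inequality, their average has error at most $C\sqrt d\,(\ell/N)^{1/q}$, except with probability $2e^{-\ell}$. With $\ell=3d\Lambda$, we estimate all means to within $\Delta$ using $C\Lambda d^{1+q/2}\Delta^{-q}$ pulls. Phased elimination finishes the proof. ∎

## 7. Proofs of the lower bounds

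Nearly orthogonal arms give lower bounds for misspecified linear bandits [11, 12]. Here the model is exactly linear, and rare large rewards take the place of misspecification.

### The reward laws

Let $d$ be large, $T\ge d^{1+q/2}$, and $1\le k\le d$ an integer. Set $M=C_1\sqrt{\log d}$, with $C_1=C_1(p)$ large, and
$$\rho_1=\frac k{8T},\qquad\gamma=\frac{\rho_1^{1/q}}{4M},\qquad\rho_2=(8\gamma\sqrt d)^q\le\frac{d^{1+q/2}}{8T}.$$
For $|y|\le2\sqrt d$, let $\bar y$ be $y$ clipped to $[-M,M]$. Define a law $\nu(y)$ as follows:

- With probability $\rho_1$ (*type 1*), return $\pm\gamma M/\rho_1$, where the sign has mean $\bar y/M$.
- With probability $\rho_2$ (*type 2*), return $\gamma(y-\bar y)/\rho_2$.
- Otherwise return $0$.

The mean is $\gamma y$. Each of the two types contributes at most $4^{-p}$ to the $p$-th absolute moment. So the central moment is at most $2^p\cdot2\cdot4^{-p}\le1$. We will take $\theta=\gamma g$ with $|g|\le2\sqrt d$, which gives $|\theta|\le1$.

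Draw in advance the types of all rounds, the policy's internal randomness, and a uniformly random *test round*. Call a round *marked* if it has type 1, has type 2, or is the test round. By Markov's inequality, with probability at least $3/4$ there are at most $k$ rounds of type 1 and at most $n_0=\lceil3d^{1+q/2}\rceil$ marked rounds. Condition on such an outcome. In the *ideal run*, every type 2 draw is replaced by $0$.

### Proof of Theorem 2

Let $L=\log K$ and $k=\lfloor L/4\rfloor$. Draw $g_1,\dots,g_K$ independently from $N(0,I_d)$, and take the arms $x_i=g_i/(2\sqrt d)$. In instance $i$, arm $x$ has law $\nu(\langle x,g_i\rangle)$. We show that for a suitable draw, no policy does well on a uniformly random instance.

**Step 1: geometry.** With probability $1-o(1)$ as $d\to\infty$, the following hold.

(i) $\sqrt d/2\le|g_i|\le2\sqrt d$ for all $i$.

(ii) For every $V$ spanned by at most $k$ arms, at most $2k$ arms satisfy $|\Pi_Vx|^2>4L/d$.

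Claim (i) follows from Gaussian concentration. For (ii), fix the spanning arms. Each other arm independently violates the bound with probability at most $\mathbb P(\chi^2_k>16L)\le e^{-3L}$. A union bound over the spanning arms and $k$ other arms gives failure probability at most $K^{2k}e^{-3kL}=K^{-k}$.

**Step 2: plans.** A *plan* is a complete binary tree of depth $k$ with a list of $n_0$ arm indices at each node. Given $g\in\mathbb R^d$, walk down from the root. At each internal node, *measure* the last listed arm $x$: go right with probability $(1+\bar y/M)/2$, where $y=\langle x,g\rangle$. The plan *catches* $g$ if some arm listed on the path has $|\langle x,g\rangle|>M$.

In the ideal run, only the signs in type 1 rounds carry information. So the arms played in marked rounds are described by a plan, after padding the lists and the tree. If that plan does not catch $g_i$, the real and ideal runs in instance $i$ coincide.

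**Step 3: a fresh Gaussian is rarely caught.** Fix arms satisfying (i) and (ii), fix a plan, and let $g\sim N(0,I_d)$ be independent of them.

Let $V_j$ be the span of the first $j$ measured arms. Reveal the exact measured inner products along with the walk. Then $\Pi_{V_j}g=\sum_{l\le j}\xi_lu_l$. Here the $\xi_l$ are independent standard normals, and the $u_l$ are predictable, orthogonal, and of length $0$ or $1$. Given the past, $\Pi_{V_j^\perp}g$ is standard Gaussian on $V_j^\perp$.

Let $l(x)$ be the first $l$ with $|\Pi_{V_l}x|^2>4L/d$, or $\infty$ if there is none. For an arm $x$ listed at depth $j$,
$$\langle x,g\rangle=\langle x,\Pi_{V_j^\perp}g\rangle+\sum_{l\le j,\ l<l(x)}\xi_l\langle x,u_l\rangle+\sum_{l(x)\le l\le j}\xi_l\langle x,u_l\rangle.$$

The first term is conditionally a centered Gaussian of variance at most $1$. There are $(k+1)n_0$ such terms along the path.

The second term has absolute value at most $\sqrt{4L/d}\,|\xi|$. With probability at least $63/64$ we have $|\xi|^2\le64k$. This term is then at most $8$ for every arm, because $4Lk\le L^2\le d$.

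By (ii), the third term is nonzero for at most $2k$ arms. Order these arms by $l(x)$, breaking ties by index. Each is identified before $\xi_{l(x)}$ is revealed. So for each position in this order and each $j$, the third term has predictable coefficients whose squares sum to at most $1$. It is therefore $1$-subgaussian.

A union bound over these $(k+1)n_0+2k^2$ subgaussian variables shows that, for large $C_1$, the plan catches $g$ with probability at most $1/16$.

**Step 4: from a fresh Gaussian to the instances.** Since $K\ge d^C$, a plan has at most $2^{k+1}n_0\le\sqrt K$ entries. So there are at most $K^{\sqrt K}$ plans.

Fix a plan and condition on the vectors it uses. The other $g_i$ remain independent Gaussians. By Hoeffding's inequality, their average catch probability exceeds that of a fresh Gaussian by more than $1/16$ with probability at most $e^{-cK}$.

Take a union bound over plans and combine it with Steps 1 and 3. We obtain vectors $g_1,\dots,g_K$ satisfying (i) such that every plan catches a uniformly random $g_i$ with probability at most $1/8+K^{-1/2}\le1/4$.

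**Step 5: regret.** Fix these vectors. With overall probability at least $9/16$, the arm played in the test round has mean at most $\gamma M$. The arm $x_i$ has mean at least $\gamma\sqrt d/8$. The average regret over the instances is therefore at least
$$cT\gamma\sqrt d\ \ge\ c\sqrt{d/\log d}\;k^{1/q}\,T^{1/p}.\tag{14}$$
This proves Theorem 2. ∎

### Proof of the lower bound in Theorem 1

For $q\le3$ we have $\alpha=2/q$, and the lower bound in (1) applies. For $q>3$, apply Theorem 2 with $K=\lfloor e^{\sqrt d}\rfloor$. ∎

### Proof of the lower bound in Theorem 3

Let $\mathcal A$ be the unit ball, $k=\lfloor d/256\rfloor$ and $g\sim N(0,I_d)$. Let $V_t$ be the span of the arms played in type 1 rounds before time $t$. The reward of arm $x$ at time $t$ is $\gamma\langle x,\Pi_{V_t}g\rangle$ plus a draw from $\nu(\langle x,\Pi_{V_t^\perp}g\rangle)$. For $|g|\le2\sqrt d$, this is an admissible instance with $\theta=\gamma g$.

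The ideal run is defined for every $g$. In it, condition on the earlier arms and rewards and on $\Pi_{V_t}g$. Then $\Pi_{V_t^\perp}g$ is standard Gaussian on $V_t^\perp$. Also $\mathbb E|\Pi_{V_t}g|^2\le k$. So with probability at least $3/4$, all of the following hold:

- $|\langle a_t,\Pi_{V_t^\perp}g\rangle|\le M$ in every marked round;
- $|\Pi_{V_t}g|\le\sqrt d/4$ in the test round;
- $\sqrt d/2\le|g|\le2\sqrt d$.

On this event the instance is admissible, the real and ideal runs coincide, and the gap in the test round is at least $\gamma(\sqrt d/4-M)$. Hence some admissible $g$ has regret at least (14), with $k=\lfloor d/256\rfloor$. ∎

## References

1. S. Bubeck, N. Cesa-Bianchi, G. Lugosi. Bandits with heavy tail. *IEEE Trans. Inform. Theory* 59 (2013).
2. A. M. Medina, S. Yang. No-regret algorithms for heavy-tailed linear bandits. *ICML* (2016).
3. H. Shao, X. Yu, I. King, M. R. Lyu. Almost optimal algorithms for linear stochastic bandits with heavy-tailed payoffs. *NeurIPS* (2018).
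4. A. Tajdini, J. Scarlett, K. Jamieson. Improved regret bounds for linear bandits with heavy-tailed rewards. arXiv:2506.04775.
5. C. Zhao, S. Ito, S. Li. Heavy-tailed linear bandits: adversarial robustness, best-of-both-worlds, and beyond. arXiv:2508.13679.
6. A. Tajdini, J. C. H. Lee, J. Scarlett, K. Jamieson. Optimal linear regression without a variance. arXiv:2611.27983.
7. G. Shen, Y. Jiao, Y. Lin, J. Huang. Robust nonparametric regression with deep neural networks. arXiv:2107.10343.
8. C.-H. Rhee, P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63 (2015).
9. R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013).
10. G. Pisier. *The Volume of Convex Bodies and Banach Space Geometry.* Cambridge University Press (1989).
11. S. Du, S. Kakade, R. Wang, L. Yang. Is a good representation sufficient for sample efficient reinforcement learning? *ICLR* (2020).
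12. T. Lattimore, C. Szepesvári, G. Weisz. Learning with good feature representations in bandits and in RL with a generative model. *ICML* (2020).
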